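\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclarePairedDelimiter{\form}{\langle}{\rangle}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\tr{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\title[Independent generators along a horocycle]
{Independent generators along a horocycle for the congruence subgroups $\Gamma_0(p^r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a prime power. We give a short proof that $\Gamma_0(n)$ is a free
product of cyclic groups, generated by the unit translation and by matrices with
$(2,1)$--entry $n$, trace at most $n-2$ in absolute value, and Frobenius norm
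below $2n-1$. For primes and their squares this is a theorem of Doan, Kim, Lang
and Tan. The point is that a single closed horocycle crosses every Farey line of
the quotient orbifold, and that the free factors can be collected one at a time
by walking along it. We also list the generators explicitly, and show that the
conclusion fails at all other levels $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
We write $\Gamma:=\PSL(2,\bZ)$ for the modular group, and set
\[
T:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\Gamma_0(n):=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma
\;\middle|\; c\equiv0\pmod n\right\}.
\]
Elements $s_1,\ldots,s_k$ form an \emph{independent system} for a group if that
group is the free product $\form{s_1}*\cdots*\form{s_k}$. By the Kurosh subgroup
theorem $\Gamma_0(n)$ has such a system, and one would like its members to be
small. We measure a matrix $g$ by its $(2,1)$--entry and by its Frobenius norm
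$\|g\|_F$, the square root of the sum of the squares of its entries.

Kulkarni~\cite{Kulkarni1991} produced independent systems from the side pairings
of fundamental domains that he called special polygons. His computations for the
primes $p<100$ suggested that, for $\Gamma_0(p)$, all the nonzero $(2,1)$--entries
can be made equal to $p$. Doan, Kim, Lang and Tan~\cite[Theorem~1.1]{DKLT2022}
confirmed this by proving the following statement for $n=p$ and $n=p^2$. Our
purpose is to give a simpler proof, which treats all prime powers at once.

\begin{thm}\label{t:main}
For every prime power $n\ge2$, there are matrices $g_1,\ldots,g_k$ with
\[
\Gamma_0(n)=\form{g_1}*\cdots*\form{g_k}*\form{T},
\]
each of which satisfies $(g_i)_{2,1}=n$, $|\tr g_i|\le n-2$ and $\|g_i\|_F<2n-1$.
\end{thm}

No other level has this property, even if independence is not required.

\begin{thm}\label{t:converse}
If $n$ has two distinct prime divisors, then $\Gamma_0(n)$ is not generated by
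matrices whose $(2,1)$--entries lie in $\{0,n,-n\}$.
\end{thm}

The proof in~\cite{DKLT2022} embeds the polygon spanned by the Farey sequence of
order $\lfloor\sqrt n\rfloor$ in the quotient orbifold, sorts its free sides into
triples by a Diophantine analysis, completes it to a special polygon, and applies
Kulkarni's theorem. That construction also bounds the denominators of the cusps of
special polygons~\cite[Theorem~1.2]{DKLT2022}, a separate result which we do not
address.

Our proof needs neither a fundamental polygon nor a presentation for
$\Gamma_0(n)$. It rests on two observations. First, of two coprime integers at
least one is prime to the prime power $n$. After a conjugation, this says that
every Farey line is equivalent to a vertical one (Lemma~\ref{lem:cusp}). Second,
if a path in the Farey tree meets every orbit of edges, then there is an
independent system whose members carry vertices of the path to vertices of the
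path (Lemma~\ref{lem:path}). For the path that crosses the vertical lines from
left to right, such an element either fixes $\infty$ or sends it to an integer,
and Theorem~\ref{t:main} follows.

The first observation is known; it appears in~\cite[\S3.3]{DKLT2026}, where it is
used to build special polygons of prime power level. The second is a variant of
the standard proof of the Kurosh theorem by trees~\cite[\S I.5]{Serre1980}, with
the edges of the quotient graph added one at a time. The only general result we
quote is the description of a group acting on a tree with one orbit of edges.

The generators can be written down. Let $U$ be the set of integers $0<d<n$ prime
to $n$, and for $d\in U$ define $d^*\in U$ by $dd^*\equiv-1\pmod n$. Put
\[
A_d:=\begin{pmatrix}d^*&-(dd^*+1)/n\\ n&-d\end{pmatrix},
\qquad D:=\{d\in U\mid d^*\le d\}.
\]

\begin{cor}\label{cor:explicit}
In Theorem~\ref{t:main}, one may take for the $g_i$ the matrices $A_d$, where $d$
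runs over the elements of $D$ such that $d^*=d$ or $d-1\notin D$.
\end{cor}

The matrices $A_d$ are classical. For prime $n$, their conjugates by
$z\mapsto-1/(nz)$ are the generators that Rademacher~\cite{Rademacher1929}
obtained, along with $T$, from the Reidemeister--Schreier process. He then
eliminated the redundant ones, and the prime case of Theorem~\ref{t:main} can also
be reached along those lines. Chuman~\cite{Chuman1973} and Lascurain
Orive~\cite{Lascurain2002} gave presentations at general level. For some levels,
the latter also derived from the Ford domain a minimal presentation in terms of
the units modulo $n$ and their inverses. Accordingly, we claim no priority for the
generators. The contribution of this note is the proof, in which no relation is
computed and no generator is eliminated.

\section{Preliminaries}\label{s:prelim}
We recall the tree on which $\Gamma$ acts, and replace $\Gamma_0(n)$ by a more
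convenient conjugate. When a group $G$ acts on a set, $G_x$ denotes the stabilizer
of $x$, and two points in the same orbit are called \emph{equivalent}. Edges of
trees are unoriented, so an action that is free on edges has no inversions.

\subsection{The Farey tree}\label{ss:tree}
A \emph{Farey line} is a geodesic of the upper half-plane $\bH^2$ joining reduced
fractions $a/c$ and $b/d$ with $ad-bc=\pm1$, where $\infty=1/0$. These lines cut
$\bH^2$ into ideal triangles, the \emph{Farey triangles}. By a \emph{cell} we mean
a Farey line or a Farey triangle, and its ideal vertices are its \emph{cusps}.

The \emph{Farey tree} $X$ has the cells as its vertices, and an edge from each
triangle to each of its three sides. It is a tree, since it is connected and every
line separates $\bH^2$. The group $\Gamma$ acts on $X$, freely on the edges. The
stabilizer of a line has order two, and that of a triangle has order three;
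see~\cite[\S I.4.2]{Serre1980}.

The next statement is the simplest case of Bass--Serre theory, in which the
quotient graph is a segment or a loop and the edge group is trivial.

\begin{thm}[{\cite[Chapter I, Theorems 6 and 13]{Serre1980}}]\label{thm:serre}
Let a group $G$ act on a tree, freely and transitively on the edges, and let $u,w$
be the endpoints of an edge.
\begin{enumerate}
\item\label{p:segment} If $u$ and $w$ are not equivalent, then $G=G_u*G_w$.
\item\label{p:loop} If $h\in G$ satisfies $hw=u$, then $G=G_u*\form{h}$.
\end{enumerate}
\end{thm}

\subsection{A conjugate of $\Gamma_0(n)$}\label{ss:conjugate}
Fix $n\ge2$, and let $\Lambda\le\Gamma$ consist of the matrices whose
$(1,2)$--entry is divisible by $n$. Conjugation by $z\mapsto z/n$ gives an
isomorphism
\[
\theta\colon\Lambda\to\Gamma_0(n),\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto
\begin{pmatrix}a&b/n\\nc&d\end{pmatrix}.
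\]
The stabilizer of $\infty$ in $\Lambda$ is $\form{T^n}$, and $\theta(T^n)=T$. For
cusps, cells and edges of $X$, equivalence will always refer to $\Lambda$.

\begin{lem}\label{lem:cusp}
A reduced fraction $a/c$ is equivalent to $\infty$ if and only if $\gcd(a,n)=1$.
If $n$ is a prime power, then every Farey line has a cusp equivalent to $\infty$.
\end{lem}
\begin{proof}
The vector $(a,c)^t$ is the first column of a matrix in $\Lambda$ exactly when
$ad-nbc=1$ has a solution in integers $b,d$, that is, when $\gcd(a,nc)=1$. This
gives the first assertion. The two cusps of a Farey line have coprime numerators,
so a given prime divides at most one of these numerators.
\end{proof}

The cells having $\infty$ as a cusp are the lines $L_j:=(j,\infty)$ and the
triangles $\Delta_j:=(j,j+1,\infty)$, for $j\in\bZ$. They form a bi-infinite path
\[
\ell:=(\ldots,L_0,\Delta_0,L_1,\Delta_1,\ldots)
\]
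in $X$, which lists the cells met by a high horizontal horocycle. The translation
$T^n$ shifts $\ell$ by $2n$ edges.

\section{Free factors along a path}\label{s:path}
The first subsection is a general lemma on trees. In the second we apply it to one
period of $\ell$ and obtain Theorem~\ref{t:main}. The third, which is not needed
for that theorem, identifies the generators.

\subsection{Adding one edge at a time}
Let a group $G$ act on a tree, freely on the edges and with cyclic (possibly
trivial) vertex stabilizers. Consider a path $v_0,\ldots,v_m$, and let $e_k$ be
its edge from $v_{k-1}$ to $v_k$. Call a vertex or an edge of the path \emph{old}
if it is equivalent to an earlier one, and \emph{new} otherwise. If $e_k$ is old,
then so is $v_k$. Hence, for each $0\le k\le m$, exactly one of the following
rules applies.
\begin{enumerate}[(i)]
\item If $v_k$ is new, let $h_k$ be a generator of $G_{v_k}$.
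\item If $v_k$ is old and $e_k$ is new, let $h_k$ be any element of $G$ that takes
$v_k$ to an earlier vertex.
\item If $e_k$ is old, let $h_k:=1$.
\end{enumerate}
In every case, $h_kv_k\in\{v_0,\ldots,v_k\}$.

\begin{lem}\label{lem:path}
If the path contains an edge from every $G$--orbit of edges, then
\[
G=\form{h_0}*\form{h_1}*\cdots*\form{h_m}.
\]
\end{lem}
\begin{proof}
Let $F_k$ be the forest made of all the vertices of the tree and of the edges
equivalent to one of $e_1,\ldots,e_k$. Let $C_k$ be its component containing
$v_0,\ldots,v_k$, and let $H_k\le G$ be the setwise stabilizer of $C_k$. As $G$
permutes the components of $F_k$,
\begin{equation}\tag{$*$}\label{eq:block}
\text{an element of $G$ that takes some vertex of $C_k$ into $C_k$ lies in $H_k$.}
\end{equation}
In particular $H_{k-1}\le H_k$. Since $H_0=\form{h_0}$ and $H_m=G$, it suffices to
prove that $H_k=H_{k-1}*\form{h_k}$ for $k\ge1$. This is clear if $e_k$ is old,
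because then $F_k=F_{k-1}$.

Suppose that $e_k$ is new. Inside $C_k$, collapse each component of $F_{k-1}$ to a
point. The result is a tree on which $H_k$ acts, and its edges are the edges of
$C_k$ in the orbit $Ge_k$. The action on these edges is free, and it is transitive
by~\eqref{eq:block}. One endpoint of $e_k$ is now $C_{k-1}$, with stabilizer
$H_{k-1}$. The other is the component $W$ of $F_{k-1}$ containing $v_k$.

If $v_k$ is old, then $h_kW=C_{k-1}$, and $h_k\in H_k$ by~\eqref{eq:block}. So
Theorem~\ref{thm:serre}\,(\ref{p:loop}) gives the desired splitting.

If $v_k$ is new, then it lies on no edge of $F_{k-1}$, and $W=\{v_k\}$. No
translate of $W$ contains $v_0$, so $W$ is not equivalent to $C_{k-1}$.
By~\eqref{eq:block}, the stabilizer of $W$ in $H_k$ is all of
$G_{v_k}=\form{h_k}$. So Theorem~\ref{thm:serre}\,(\ref{p:segment}) gives the
desired splitting.
\end{proof}

\subsection{One period of the horocycle}
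For the rest of this section $n$ is a prime power. We let $G=\Lambda$ act on $X$,
and consider the path
\[
(v_0,v_1,\ldots,v_{2n}):=(L_0,\Delta_0,L_1,\ldots,\Delta_{n-1},L_n).
\]
For $d\in U$ we put
\[
V_d:=\theta^{-1}(A_d)=\begin{pmatrix}d^*&-(dd^*+1)\\1&-d\end{pmatrix}.
\]

\begin{proof}[Proof of Theorem~\ref{t:main}]
Every edge of $X$ has a Farey line as an endpoint. By Lemma~\ref{lem:cusp}, it is
therefore equivalent to one of the two edges at some $L_j$. Both lie on $\ell$,
and a power of $T^n$ moves any edge of $\ell$ onto our path. Thus
Lemma~\ref{lem:path} applies, and it remains to examine the elements $h_k$.

\begin{claim}\label{cla:last}
We may take $h_{2n}=T^{-n}$.
\end{claim}
Suppose that $h\in\Lambda$ takes the last edge to an edge of the path. Then
$hL_n=L_j$ for some $j$. The cusp $n$ is not equivalent to $\infty$ by
Lemma~\ref{lem:cusp}, so $h$ fixes $\infty$ and is a power of $T^n$. As
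$h\Delta_{n-1}$ lies on the path, $h=1$. The last edge is therefore new. Since
$T^{-n}L_n=L_0$, rule (ii) allows the choice $h_{2n}=T^{-n}$.

\begin{claim}\label{cla:matrix}
If $h\in\Lambda\setminus\{1\}$ takes $v_k$ to $v_j$, where $0\le j\le k<2n$, then
$h=V_d$ for some cusp $d\in U$ of $v_k$.
\end{claim}
Since $T^n$ shifts $\ell$ by $2n$ edges, $h$ is not a power of $T^n$, and so it
does not fix $\infty$. But $\infty$ is a cusp of both $v_k$ and $v_j$. Hence
$a:=h(\infty)$ is a finite cusp of $v_j$, and $d:=h^{-1}(\infty)$ is a finite cusp
of $v_k$. Both are integers in $[0,n]$. The first column of $h$ is primitive, so
up to sign it is $(a,1)^t$, and then
\[
h=\begin{pmatrix}a&-(ad+1)\\1&-d\end{pmatrix}.
\]
As $h\in\Lambda$, we have $n\mid ad+1$. Thus $d\in U$ and $a=d^*$, which proves
the claim.

\smallskip
Discarding the trivial factors in Lemma~\ref{lem:path} and applying $\theta$, we
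obtain an independent system for $\Gamma_0(n)$ made of $T$ and some of the
matrices $A_d$. The $(2,1)$--entry of $A_d$ is $n$, and each of the integers $d$,
$d^*$ and $(dd^*+1)/n$ lies in $[1,n-1]$. Therefore
\[
|\tr A_d|=|d^*-d|\le n-2,\qquad
\|A_d\|_F^2\le n^2+3(n-1)^2<(2n-1)^2.\qedhere
\]
\end{proof}

\subsection{Listing the generators}
We now determine what the rules (i)--(iii) produce.

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
The map $V_d(z)=d^*-1/(z-d)$ has inverse $V_{d^*}$, and acts by
\begin{equation}\tag{V}\label{eq:V}
(\Delta_{d-1},L_d,\Delta_d)\longmapsto(\Delta_{d^*},L_{d^*},\Delta_{d^*-1}).
\end{equation}
By Claim~\ref{cla:matrix}, these maps account for all the equivalences and
stabilizers among $v_0,\ldots,v_{2n-1}$.

Consider first a line $L_d$ with $0\le d<n$. If $d\notin D$, then $L_d$ is new and
has trivial stabilizer. If $d\in D$ and $d^*<d$, then the edge arriving at $L_d$
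is old by~\eqref{eq:V}. If $d\in D$ and $d^*=d$, then $L_d$ is new, with
stabilizer $\form{V_d}$. So these lines contribute the $V_d$ with $d^*=d$.

Consider next a triangle $\Delta_{d-1}$ with $1\le d\le n$. If $d-1\in D$, then
the edge arriving at it is old by~\eqref{eq:V}. Suppose that $d-1\notin D$. Then
this edge is new, because $L_{d-1}$ is new and has trivial stabilizer. A
nontrivial element taking $\Delta_{d-1}$ to itself or to an earlier triangle is
either $V_d$ with $d^*<d$, or $V_{d-1}$ with $(d-1)^*=d$. In the second case
$d^*=d-1$ and $V_{d-1}=V_d^{-1}$. Thus the triangle contributes nothing unless
$d\in D$ and $d^*<d$. In that case we may choose $V_d$, by rule (i) if $d^*=d-1$
and by rule (ii) if $d^*<d-1$.
\end{proof}

\begin{exmp}
For $n=8$ we have $D=\{5,7\}$, and for $n=11$ we have $D=\{5,7,8,9,10\}$. In both
cases the corollary selects $d=5$ and $d=7$:
\begin{align*}
\Gamma_0(8)&=\form*{\begin{pmatrix}3&-2\\8&-5\end{pmatrix}}*
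\form*{\begin{pmatrix}1&-1\\8&-7\end{pmatrix}}*\form{T},\\
\Gamma_0(11)&=\form*{\begin{pmatrix}2&-1\\11&-5\end{pmatrix}}*
\form*{\begin{pmatrix}3&-2\\11&-7\end{pmatrix}}*\form{T}.
\end{align*}
For $n=13$ we have $D=\{4,5,6,8,10,11,12\}$. The system consists of $T$, the
involutions $A_5$ and $A_8$, and the elements $A_4$ and $A_{10}$ of order three.
\end{exmp}

\section{Optimality of the hypothesis}\label{s:optimal}
The assumption on $n$ was used only to see that every Farey line is equivalent to
a vertical one. At the remaining levels some line is not, and such a line
obstructs generation.

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Let $p$ and $q$ be distinct primes dividing $n$, and choose positive integers
$x,y$ with $py-qx=1$. By Lemma~\ref{lem:cusp}, neither cusp of the Farey line
$L:=(q/y,p/x)$ is equivalent to $\infty$. Hence $L$ is not a vertex of the
$\Lambda$--invariant subgraph
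\[
F:=\bigcup_{h\in\Lambda}h\ell\subseteq X.
\]

Suppose that the theorem fails for $n$. Applying $\theta^{-1}$ and adjusting
signs, we find that $\Lambda$ is generated by matrices with $(2,1)$--entry $0$ or
$1$. A matrix of the first kind preserves $\ell$. One of the second kind, say
$\left(\begin{smallmatrix}a&b\\1&-d\end{smallmatrix}\right)$, takes $L_d$ to
$L_a$. So every generator preserves the component of $F$ that contains $\ell$. The
same then holds for $\Lambda$, which means that $F$ is connected.

Since $F$ avoids $L$, all its cells lie on the same side of $L$ as those of
$\ell$. The orbit of $\infty$ therefore misses the open interval between $q/y$ and
$p/x$. But by Lemma~\ref{lem:cusp} this orbit contains $(1+jn)/c$ for all integers
$j$ and $c\ge1$, and these numbers are dense in $\bR$. This is a contradiction.
\end{proof}

\end{document}
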